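\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Proj}{\bm{\Pi}}
\newcommand{\vct}[1]{\bm{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\econst}{\mathrm{e}}
\newcommand{\idiff}[1]{\,\mathrm{d}#1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Var}{Var}

\title{A Rescaling Proof of the Master Steiner Formula for Cones}
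\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The master Steiner formula of McCoy and Tropp expresses the joint law of the
lengths of the projections of a Gaussian vector onto a convex cone and its
polar in terms of the conic intrinsic volumes. This paper gives a one-page
proof. Rescaling the two projections separately shows that a certain Gaussian
integral is a polynomial whose coefficients are the intrinsic volumes. This
identity passes directly from polyhedral cones to general cones, and it proves
at the same time that the intrinsic volumes are well defined. The integral is
also log-concave in its variance parameters, so a tangent plane yields the
concentration inequality of McCoy and Tropp in a stronger form.
\end{abstract}

\maketitle

\section{Introduction}

Steiner observed that the volume of the set of points within distance $\lambda$
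of a convex body is a polynomial in $\lambda$. For a polytope, there is a quick
explanation. Multiply the displacement of each point from the polytope by a
fixed factor. This map is affine on each of finitely many cells, and each
Jacobian is a power of the factor.

For a closed convex cone $C\subset\R^d$, the role of Steiner's coefficients is
played by the \emph{conic intrinsic volumes} $v_0(C),\dots,v_d(C)$. These
numbers form a probability distribution, and their concentration explains phase
transitions in random convex programs~\cite{ALMT14}. The main theorem of McCoy
and Tropp~\cite[Thm.~3.1]{MT14}, called the \emph{master Steiner formula},
connects them with the projections of a Gaussian vector onto $C$ and its polar
$C^\circ$. It contains the Gaussian and spherical Steiner formulas, and it has
been used to prove central limit theorems~\cite{GNP17,Kab26} and
log-concavity~\cite{FW26} for the intrinsic volumes.

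This paper shows that the quick explanation is enough to prove the master
Steiner formula. Each point is the orthogonal sum of its projections
$\Proj_C(\vct{x})$ and $\Proj_{C^\circ}(\vct{x})$. We multiply the first by $a$
and the second by $b$ to evaluate the integral
\begin{equation}\label{eqn:Z}
Z_C(a,b):=\frac{1}{(2\pi)^{d/2}}\int_{\R^d}
\exp\left(-\frac{\norm{\Proj_C(\vct{x})}^2}{2a^2}
-\frac{\norm{\Proj_{C^\circ}(\vct{x})}^2}{2b^2}\right)\idiff{\vct{x}}
\quad\text{for $a,b>0$.}
\end{equation}
The value is $\sum_k a^kb^{d-k}\,v_k(C)$. Viewed as a polynomial, $Z_C$ shows
that the intrinsic volumes converge under approximation. Viewed as a Laplace
transform, it gives the master Steiner formula. Viewed as the marginal of a
log-concave function, it gives concentration. No result of~\cite{MT14} is used
in any proof.

\subsection{Roadmap}

Section~\ref{sec:intvols} recalls the definition of the intrinsic volumes.
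Section~\ref{sec:steiner} states the main result and compares the proof with
earlier ones. Section~\ref{sec:conc} treats concentration. Three elementary
facts about cones are collected in Section~\ref{sec:background}, and the proof
of the master Steiner formula occupies Section~\ref{sec:proof}. The last two
sections do not depend on Section~\ref{sec:conc}.

\subsection{Notation and basic concepts}

Fix $d\geq1$, and write $\cC_d$ for the family of nonempty closed convex cones
in $\R^d$. A cone is \emph{polyhedral} when finitely many homogeneous linear
inequalities define it. The \emph{polar} of $C\in\cC_d$ is
$C^\circ:=\{\vct{w}:\ip{\vct{w}}{\vct{y}}\leq0\text{ for all }\vct{y}\in C\}$.
The point of $C$ nearest to $\vct{x}$ is $\Proj_C(\vct{x})$; it depends
continuously on $\vct{x}$. We abbreviate linear hull and relative interior as
$\lin$ and $\relint$. Throughout, $\vct{g}$ is a standard Gaussian vector in
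$\R^d$, and $L_k$ is a $k$-dimensional subspace of $\R^d$.

Two cones are \emph{$\varepsilon$-close} if each unit vector in either cone lies
within distance $\varepsilon$ of a unit vector in the other. We write $C_i\to C$
when, for every $\varepsilon>0$, the cones $C_i$ and $C$ are $\varepsilon$-close
for all large $i$. This is convergence in the conic Hausdorff metric
of~\cite[Sec.~7.3]{MT14}.

\section{Conic intrinsic volumes}\label{sec:intvols}

We adopt the two-stage definition from~\cite[Sec.~2]{MT14}.

\begin{definition}[Polyhedral cones]\label{def:poly}
For a polyhedral cone $C\in\cC_d$ and $k=0,\dots,d$, set
\[
v_k(C):=\sum_{\dim F=k}\Prob\big\{\Proj_C(\vct{g})\in\relint(F)\big\},
\]
where $F$ ranges over the $k$-dimensional faces of $C$.
\end{definition}

\begin{definition}[General cones]\label{def:gen}
For $C\in\cC_d$, choose polyhedral cones $C_i\to C$, and set
$v_k(C):=\lim_{i\to\infty}v_k(C_i)$.
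\end{definition}

We do not assume that Definition~\ref{def:gen} makes sense; this is part of
Proposition~\ref{prop:Z} below. The numbers $v_k(C)$ are nonnegative and sum to
one, first for polyhedral cones by Fact~\ref{fact:faces} and then in the limit.
A subspace is its own only face, so $v_k(L_k)=1$.

\section{The master Steiner formula}\label{sec:steiner}

\subsection{The statement}

Given a Borel function $f:\R_+^2\to\R$ and a cone $C\in\cC_d$, put
\[
\varphi_f(C):=\E f\big(\norm{\Proj_C(\vct{g})}^2,\
\norm{\Proj_{C^\circ}(\vct{g})}^2\big).
\]

\begin{theorem}[Master Steiner formula; McCoy and Tropp]\label{thm:steiner}
For every cone $C\in\cC_d$ and every Borel function $f:\R_+^2\to\R$,
\begin{equation}\label{eqn:steiner}
\varphi_f(C)=\sum_{k=0}^d\varphi_f(L_k)\cdot v_k(C)
\end{equation}
whenever the expectations involved are finite.
\end{theorem}

The coefficient $\varphi_f(L_k)$ equals $\E f(X_k,X'_{d-k})$, where the
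arguments are independent chi-square variables with $k$ and $d-k$ degrees of
freedom. We obtain the theorem from the following evaluation of the
integral~\eqref{eqn:Z}.

\begin{proposition}[Generating polynomial]\label{prop:Z}
The intrinsic volumes are well defined and continuous on $\cC_d$. For every
$C\in\cC_d$,
\begin{equation}\label{eqn:poly}
Z_C(a,b)=\sum_{k=0}^d a^kb^{d-k}\cdot v_k(C)\quad\text{for $a,b>0$.}
\end{equation}
\end{proposition}

Both results are proved in Section~\ref{sec:proof}. Since
$Z_{C^\circ}(a,b)=Z_C(b,a)$, the proposition also gives the polarity rule
$v_k(C^\circ)=v_{d-k}(C)$.

\subsection{Comparison with earlier arguments}

The proof in~\cite[Secs.~7--8]{MT14} identifies the preimage of each face under
$\Proj_C$ as an orthogonal sum involving the normal face, integrates over both
summands in polar coordinates, and rewrites $v_k$ in terms of solid angles. To
reach general cones, it uses the continuity of the projector and of polarity as
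functions of the cone, and it constructs a biorthogonal system for the
chi-square densities. Schneider~\cite{Sch18} extends the formula to conic
support measures.

The shortest treatment of the polyhedral case that we know relies on the
independence of the length and the direction of a Gaussian vector. It comes from
the statistical literature on chi-bar-squared distributions; see~\cite{Sha88}.
Brief accounts of the polyhedral case appear in~\cite[Sec.~3]{AL17}
and~\cite[Sec.~1.4]{Kab26}. They leave the passage to general cones to be
carried out separately.

Our proof keeps the partition according to faces, which is built into
Definition~\ref{def:poly}. It never describes the cells of the partition, and it
uses no normal faces, solid angles, polar coordinates, independence, or
chi-square densities. Each cell contributes one determinant. The outcome is an
identity between polynomials, so the limit requires only the continuity of
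$\dist(\vct{x},C)$ as a function of $C$.

Several ingredients have precedents. The function $Z_C(\lambda,1)$ is the conic
Wills functional of~\cite[Rem.~4.7]{MT14}, modeled on the Euclidean one studied
by Hadwiger~\cite{Had75}. McCoy and Tropp deduce its expansion from
Theorem~\ref{thm:steiner}, whereas we argue in the opposite direction. Takemura
and Kuriki~\cite{TK97} already attach separate scales to $C$ and $C^\circ$. They
expand the volume of $a(C\cap\mathsf{B})+b(C^\circ\cap\mathsf{B})$, where
$\mathsf{B}$ is the unit ball, to identify the $v_k(C)$ with normalized mixed
volumes; see also~\cite{FW26}. Finally, interpolation is the classical way to
carry Steiner coefficients through a limit~\cite[Ch.~4]{Sch14}.

\section{Concentration from a tangent plane}\label{sec:conc}

Let $V_C$ be a random variable with $\Prob\{V_C=k\}=v_k(C)$. Its mean
$\delta:=\E V_C$ is the \emph{statistical dimension} of $C$, and
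$\delta^\circ:=d-\delta$ is the statistical dimension of $C^\circ$. McCoy and
Tropp control the variance of $V_C$ with the Gaussian Poincar\'e inequality.
They control its exponential moments by solving a differential inequality that
comes from the logarithmic Sobolev inequality. Both bounds follow more quickly
from Proposition~\ref{prop:Z} and one classical fact.

\begin{fact}[Pr\'ekopa~\cite{Pre73}]\label{fact:prekopa}
Let $U\subset\R^m$ be open and convex, and let $H:\R^d\times U\to\R$ be convex.
If the integrals are finite, then
$\vct{u}\mapsto\log\int\econst^{-H(\vct{x},\vct{u})}\idiff{\vct{x}}$ is concave
on $U$.
\end{fact}

\subsection{Exponential moments}

\begin{theorem}[Tangent plane bound]\label{thm:tangent}
For every $C\in\cC_d$ and all $s,t>0$,
\begin{equation}\label{eqn:tangent}
\log\E\big[s^{V_C/2}\,t^{(d-V_C)/2}\big]
\leq\tfrac12(s-1)\,\delta+\tfrac12(t-1)\,\delta^\circ.
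\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Z}, the left-hand side is
$G(s,t):=\log Z_C(\sqrt{s},\sqrt{t})$. By~\eqref{eqn:dist} below, the negative
of the exponent in this integral is
\[
H(\vct{x},s,t)=\frac{\dist^2(\vct{x},C^\circ)}{2s}+\frac{\dist^2(\vct{x},C)}{2t}.
\]
The distance to a convex set is convex and nonnegative. The function
$(r,s)\mapsto r^2/s$ is convex on $[0,\infty)\times(0,\infty)$ and increasing in
$r$. Hence $H$ is convex, and $G$ is concave by Fact~\ref{fact:prekopa}. Since
$G(1,1)=0$ and $\nabla G(1,1)=\frac12(\delta,\delta^\circ)$, the claim says that
$G$ lies below its tangent plane at $(1,1)$.
\end{proof}

Maurey~\cite{Mau91} derived Gaussian concentration from the Pr\'ekopa--Leindler
inequality. The device of bounding exponential moments through the
log-concavity of a parametrized integral is due, in the setting of information
content, to Fradelizi, Madiman, and Wang~\cite{FMW16}. Results of that kind are
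applied to Euclidean intrinsic volumes in~\cite{LMNPT18}.

For $\eta\in\R$, the choices $(s,t)=(\econst^{2\eta},1)$ and
$(s,t)=(1,\econst^{-2\eta})$ in~\eqref{eqn:tangent} give
\[
\log\E\econst^{\eta(V_C-\delta)}\leq
\min\left\{\frac{\econst^{2\eta}-2\eta-1}{2}\cdot\delta,\
\frac{\econst^{-2\eta}+2\eta-1}{2}\cdot\delta^\circ\right\}.
\]
This is~\cite[Thm.~4.8]{MT14}. Moving both parameters at once does better.

\begin{corollary}[Binomial comparison]\label{cor:binomial}
Let $C\in\cC_d$, and put $p:=\delta/d$. Then
\[
\E\econst^{\eta V_C}\leq\big(1-p+p\,\econst^{2\eta}\big)^{d/2}
\quad\text{for $\eta\in\R$,}
\qquad\text{and}\qquad
\Var[V_C]\leq\frac{2\,\delta\,\delta^\circ}{d}.
\]
\end{corollary}

\begin{proof}
Take $t=(1-p+p\,\econst^{2\eta})^{-1}$ and $s=\econst^{2\eta}t$. The right-hand
side of~\eqref{eqn:tangent} vanishes, so $t^{d/2}\E\econst^{\eta V_C}\leq1$,
which is the first claim. The logarithms of the two sides of that claim agree to
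first order at $\eta=0$. Comparing their second derivatives there gives
$\Var[V_C]\leq2d\,p(1-p)$.
\end{proof}

\subsection{Tail bounds}

Define $\psi(u):=(1+u)\log(1+u)-u$ for $u>-1$, with $\psi(-1):=1$ and
$\psi(u):=\infty$ for $u<-1$. If $\delta\in\{0,d\}$, then $V_C$ is constant, so
we exclude this case.

\begin{corollary}[Concentration of the intrinsic volumes]\label{cor:tails}
Let $C\in\cC_d$ with $0<\delta<d$. For $\lambda\geq0$ and either choice of sign,
\[
\Prob\big\{\pm(V_C-\delta)\geq\lambda\big\}\leq
\exp\left(-\frac12\left[\delta\,\psi\Big(\frac{\pm\lambda}{\delta}\Big)
+\delta^\circ\,\psi\Big(\frac{\mp\lambda}{\delta^\circ}\Big)\right]\right).
\]
\end{corollary}

\begin{proof}
Consider the upper sign and $\lambda<\delta^\circ$. Take $s=1+\lambda/\delta$
and $t=1-\lambda/\delta^\circ$, so that the right-hand side
of~\eqref{eqn:tangent} vanishes. Because $s\geq t$, Markov's inequality gives
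\[
\Prob\{V_C\geq\delta+\lambda\}\leq
s^{-(\delta+\lambda)/2}\,t^{-(\delta^\circ-\lambda)/2},
\]
which is the stated bound. The case $\lambda=\delta^\circ$ follows by letting
$\lambda\uparrow\delta^\circ$, and the event is empty for larger $\lambda$. For
the lower sign, apply the result to $C^\circ$.
\end{proof}

The bound in~\cite[Cor.~4.10]{MT14} has the maximum of the two nonnegative terms
in the bracket, where Corollary~\ref{cor:tails} has their sum. Subgaussian
bounds of a different form, based on Ehrhard's inequality, appear
in~\cite{FMP25}.

\subsection{Example: circular cones}

Fix $\alpha\in(0,\pi/2)$. The circular cone
$C=\{\vct{x}\in\R^d:x_1\geq\norm{\vct{x}}\cos\alpha\}$ has
$\delta=d\sin^2\alpha+O(1)$ and $\Var[V_C]=2d\sin^2\alpha\cos^2\alpha+O(1)$ as
$d\to\infty$; see~\cite[Sec.~6.3]{MT14}. Thus the variance bound in
Corollary~\ref{cor:binomial} is asymptotically sharp for every limiting ratio
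$\delta/d\in(0,1)$. At $\delta=d/2$, it is half of the bound
$2\min\{\delta,\delta^\circ\}$ from~\cite[Thm.~4.5]{MT14}. Amelunxen had
conjectured that an improvement is possible in this
regime~\cite[Sec.~6.4]{MT14}.

\section{Background on cones}\label{sec:background}

The proof of Theorem~\ref{thm:steiner} needs three textbook facts.

\begin{fact}[Moreau decomposition~\cite{Mor62}]\label{fact:moreau}
Let $C\in\cC_d$. Each $\vct{x}\in\R^d$ has exactly one representation
$\vct{x}=\vct{u}+\vct{w}$ with $\vct{u}\in C$, $\vct{w}\in C^\circ$, and
$\vct{u}\perp\vct{w}$. It is given by $\vct{u}=\Proj_C(\vct{x})$ and
$\vct{w}=\Proj_{C^\circ}(\vct{x})$.
\end{fact}

In particular,
\begin{equation}\label{eqn:dist}
\norm{\Proj_C(\vct{x})}=\dist(\vct{x},C^\circ),\qquad
\norm{\Proj_{C^\circ}(\vct{x})}=\dist(\vct{x},C),\qquad
\norm{\Proj_C(\vct{x})}^2+\norm{\Proj_{C^\circ}(\vct{x})}^2=\norm{\vct{x}}^2.
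\end{equation}

\begin{fact}[Faces {\cite[Secs.~18--19]{Roc70}}]\label{fact:faces}
A polyhedral cone has finitely many nonempty faces. They are convex cones, and
their relative interiors partition the cone. Every finitely generated cone is
polyhedral.
\end{fact}

\begin{fact}[Approximation]\label{fact:approx}
Each $C\in\cC_d$ is a limit of polyhedral cones. If $C_i\to C$ in $\cC_d$, then
$\dist(\vct{x},C_i)\to\dist(\vct{x},C)$ for every $\vct{x}\in\R^d$.
\end{fact}

\begin{proof}
A finite $\varepsilon$-net of the unit vectors in $C$ generates a polyhedral
subcone that is $\varepsilon$-close to $C$. Next, if $C$ and $D$ are
$\varepsilon$-close, then $\dist(\vct{y},D)\leq\varepsilon\norm{\vct{y}}$ for
$\vct{y}\in C$. Taking $\vct{y}=\Proj_C(\vct{x})$, we get
$\dist(\vct{x},D)\leq\dist(\vct{x},C)+\varepsilon\norm{\vct{x}}$. The same holds
with $C$ and $D$ exchanged.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

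Sections~\ref{sec:rescale} and~\ref{sec:limit} prove Proposition~\ref{prop:Z}.
Section~\ref{sec:laplace} deduces Theorem~\ref{thm:steiner}.

\subsection{Rescaling a polyhedral cone}\label{sec:rescale}

Let $C$ be polyhedral, fix $a,b>0$, and define
\[
T(\vct{y}):=a\,\Proj_C(\vct{y})+b\,\Proj_{C^\circ}(\vct{y}).
\]
The right-hand side is itself a Moreau decomposition, so
Fact~\ref{fact:moreau} gives
\begin{equation}\label{eqn:equivariant}
\Proj_C(T(\vct{y}))=a\,\Proj_C(\vct{y})
\quad\text{and}\quad
\Proj_{C^\circ}(T(\vct{y}))=b\,\Proj_{C^\circ}(\vct{y}).
\end{equation}
Hence $T$ is a bijection of $\R^d$, inverted by replacing $(a,b)$ with
$(1/a,1/b)$.

By Fact~\ref{fact:faces}, the Borel sets $\Omega_F:=\Proj_C^{-1}(\relint F)$
form a finite partition of $\R^d$ as $F$ runs over the nonempty faces. Fix a
face $F$ of dimension $k$. Positive multiples preserve $\relint F$,
so~\eqref{eqn:equivariant} shows that $T$ maps $\Omega_F$ onto itself.

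For $\vct{y}\in\Omega_F$, the cone contains a neighborhood of $\Proj_C(\vct{y})$
in $\lin F$. Thus $\Proj_C(\vct{y})$ minimizes the distance to $\vct{y}$ over
$\lin F$ locally, and so globally. In other words,
$\Proj_C(\vct{y})=\bm{P}\vct{y}$, where $\bm{P}$ is the orthogonal projector
onto $\lin F$. Therefore $T$ agrees on $\Omega_F$ with the linear map
$a\bm{P}+b(\mathbf{I}-\bm{P})$, whose determinant is $a^kb^{d-k}$.

Make the linear substitution $\vct{x}=T(\vct{y})$ on $\Omega_F$.
By~\eqref{eqn:equivariant} and~\eqref{eqn:dist},
\[
\int_{\Omega_F}\exp\left(-\frac{\norm{\Proj_C(\vct{x})}^2}{2a^2}
-\frac{\norm{\Proj_{C^\circ}(\vct{x})}^2}{2b^2}\right)
\frac{\mathrm{d}\vct{x}}{(2\pi)^{d/2}}
=a^kb^{d-k}\int_{\Omega_F}\econst^{-\norm{\vct{y}}^2/2}
\frac{\mathrm{d}\vct{y}}{(2\pi)^{d/2}}
=a^kb^{d-k}\,\Prob\{\vct{g}\in\Omega_F\}.
\]
Summing over the faces proves~\eqref{eqn:poly} for polyhedral cones.

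\subsection{Passage to the limit}\label{sec:limit}

By~\eqref{eqn:dist}, the integrand in~\eqref{eqn:Z} is a continuous function of
$\norm{\vct{x}}$ and $\dist(\vct{x},C)$, and it is at most
$\exp(-\norm{\vct{x}}^2/(2\max\{a,b\}^2))$. Fact~\ref{fact:approx} and dominated
convergence show that $C\mapsto Z_C(a,b)$ is continuous on $\cC_d$.

The coefficients of a polynomial of degree at most $d$ are fixed linear
combinations of its values at $1,\dots,d+1$. So Section~\ref{sec:rescale}
provides constants $c_{kj}$, depending only on $d$, for which
\[
v_k(C)=\sum_{j=1}^{d+1}c_{kj}\,Z_C(j,1)\quad\text{for every polyhedral $C$.}
\]
The right-hand side is defined and continuous on all of $\cC_d$. Hence the limit
in Definition~\ref{def:gen} exists and equals this expression, whichever
approximating sequence we choose. Both sides of~\eqref{eqn:poly} are now
continuous in $C$, and they agree on the dense set of polyhedral cones. This
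proves Proposition~\ref{prop:Z}.\qed

\subsection{Passage to general functions}\label{sec:laplace}

Let $\mu_C$ be the law of
$\big(\norm{\Proj_C(\vct{g})}^2,\norm{\Proj_{C^\circ}(\vct{g})}^2\big)$. Given
$s,t\geq0$, put $a=(1+2s)^{-1/2}$ and $b=(1+2t)^{-1/2}$. The last identity
in~\eqref{eqn:dist} turns the definition~\eqref{eqn:Z} into
\[
Z_C(a,b)=\int_{\R_+^2}\econst^{-su-tw}\idiff{\mu_C}(u,w).
\]
Since $Z_{L_k}(a,b)=a^kb^{d-k}$, the identity~\eqref{eqn:poly} says that the
probability measures $\mu_C$ and $\sum_kv_k(C)\,\mu_{L_k}$ have the same Laplace
transform. They are therefore equal. (Their images under
$(u,w)\mapsto(\econst^{-u},\econst^{-w})$ have the same moments on $[0,1]^2$,
and the Weierstrass theorem applies.) Integrating the positive and negative
parts of $f$ against both measures gives~\eqref{eqn:steiner}. This proves
Theorem~\ref{thm:steiner}.\qed

\end{document}
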